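# Sergeev's spin Young symmetrizers from a single coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sergeev constructed Young symmetrizers and Specht modules for projective representations of the symmetric group. His main theorem says that a certain product of Jucys–Murphy factors maps a permutation module onto the Clifford span of one nonzero highest weight vector. The known proofs use either queer Howe duality with the Pieri rule, or a seminormal basis. We give a short direct proof by showing that each vector in the image is determined by one of its coefficients. The proof uses no representation theory of the Sergeev algebra, and it extends to characteristics in which that algebra is not semisimple.

## 1. Introduction

### The theorem

We work over $\mathbb C$. Let $C$ be the Clifford superalgebra on anticommuting odd generators $p_1,\dots,p_k$ with $p_i^2=-1$. Let $H=C\rtimes S_k$ be the Sergeev algebra. Write $s_{ij}$ for a transposition and put
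$$\tau_{ij}=\tfrac1{\sqrt2}(p_i-p_j)s_{ij}.$$
The $\tau_{ij}$ generate the spin group algebra $\mathfrak A\subset H$.

Let $\lambda$ be a strict partition of $k$ with $\ell$ parts, and put $\lambda!=\prod_a\lambda_a!$. Row $a$ of its shifted diagram occupies columns $a,\dots,a+\lambda_a-1$. Let $t$ be any filling of this diagram by $1,\dots,k$, with row stabilizer $G_t$. Write $j\prec i$ if $j$ precedes $i$ when $t$ is read down the columns, from left to right. Define
$$\pi_i=\sum_{j\prec i}\tau_{ji},\qquad 
\kappa_t=\prod_{i=1}^k\left(\binom{\operatorname{col}(i)+1}{2}-\pi_i^2\right),\qquad 
\rho_t=\sum_{\sigma\in G_t}\sigma .$$

Let $V=\mathbb C^{n|n}$, where $n\ge\ell$, with even basis vectors $e_1,\dots,e_n$. Both $H$ and the queer Lie superalgebra $\mathfrak q(n)$ act on $V^{\otimes k}$; the actions are written out in §2. Let $M^\lambda$ be the weight space of weight $\lambda$, and let $R^\lambda\subset M^\lambda$ be its subspace of highest weight vectors. Put
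$$v_t=e_{\operatorname{row}(1)}\otimes\dots\otimes e_{\operatorname{row}(k)}\in M^\lambda .$$

The main theorem of [S] is the following. We use the numbering of the arXiv version.

**Theorem 1** ([S, Theorem 3.1]). *We have $\kappa_tv_t\ne0$, $\ \kappa_tv_t\in R^\lambda$, and $\kappa_tM^\lambda=C\,\kappa_tv_t$.*

To state its consequences, let $P_a$ be the sum of the $p_i$ over the entries $i$ of row $a$. The elements $P_1,\dots,P_\ell$ generate a Clifford algebra $\mathcal P$. Modules, endomorphisms and the word "isotypic" are understood in the super sense.

**Theorem 2** ([S, 3.3.1, 3.3.4, 4.2(b)]).

* (a) *The Specht module $H\kappa_tv_t$ equals $R^\lambda$. It is isotypic, and $\operatorname{End}_H(R^\lambda)$ is a Clifford algebra on $\ell$ generators.*
* (b) *The symmetrizer $\mathbf e=\kappa_t\rho_t$ satisfies $\mathbf e^2=\gamma\mathbf e$ for a scalar $\gamma\neq0$, and $\mathbf eH\mathbf e=\mathcal P\mathbf e\cong\mathcal P$.*
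* (c) *The $\mathfrak A$-module generated by the vectors $\kappa_{\sigma t}v_t$, $\sigma\in G_t$, is isotypic. Its endomorphism algebra is a Clifford algebra on $k-\ell$ generators.*

### Previous proofs

Sergeev gives two arguments for Theorem 1.

The first decomposes modules inductively. It uses the duality between $\mathfrak q(n)$ and $H$ from [S0], a comparison of the constituents of different permutation modules, and the Pieri rule for projective Schur functions. His proof of Theorem 2 uses the duality again, together with the Harish-Chandra projection for $U(\mathfrak q(n))$.

The second [S, Remark 3.2] is a short deduction from Nazarov's Jucys–Murphy eigenbasis [N, Theorem 7.2], and the difficulty lies in that theorem. Such bases were later developed by Vershik and Sergeev [VS], Hill, Kujawa and Sussan [HKS], and Wan [W]. The recent primitive idempotents of Kashuba, Molev and Serganova [KMS] are derived from these constructions. Brown and Kujawa [BK] use Sergeev's symmetrizers and cite [S] for quasi-idempotency.

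I know of no earlier proof of Theorem 1 that avoids both the duality and the eigenbasis.

### What is new

The theorems are Sergeev's; the contribution is the proof. We replace the decomposition of modules by one inductive assertion:

> A nonzero vector of weight at least $\lambda$ in the image of $\kappa_t$ has a nonzero coefficient at $v_t$.

The proof of Theorem 1 occupies §§2–3 and invokes no outside result. In particular, it needs no duality, symmetric functions, eigenbasis or complete reducibility. It shows that the coefficient of $v_t$ in $\kappa_tv_t$ is $\lambda!$, and it extends to every odd characteristic greater than $\lambda_1$ (§5). A second coefficient argument gives Theorem 2 (§4), again without duality.

From [S] I keep the induction on the last cell, formula (2) below, and the idea of evaluating two diagonal entries of $\pi_m^2$. Here both evaluations come from the single identity (3). Lemma 3 is standard highest weight theory (for part (i), compare [P]), and its short proof is included.

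## 2. Tensor space in coordinates

Renaming the entries of $t$ by a permutation $\sigma$ replaces $\kappa_t$ by $\sigma\kappa_t\sigma^{-1}$ and $v_t$ by $\sigma v_t$. We may therefore assume that tableaux are filled in column order, so that $\pi_m=\sum_{i<m}\tau_{im}$.

Let $U=\operatorname{span}(e_1,\dots,e_n)$ and
$$W_m=C\otimes U^{\otimes m}\qquad(0\le m\le k).$$
The algebra $C$ is the same for all $m$. We identify the basis tensors of $U^{\otimes m}$ with words $x$ in the letters $1,\dots,n$. A vector $w\in W_m$ has *coefficients* $w[x]\in C$ and, if $m\geq1$, *components* $w_a\in W_{m-1}$, defined by
$$w=\sum_x w[x]\otimes x=\sum_a w_a\otimes e_a .$$
The *weight* of a word lists the multiplicities of its letters, and $\varepsilon_a$ denotes the weight of the letter $a$. **Weights are ordered lexicographically.** We give $W_m$ the Hermitian form in which the vectors (ordered monomial in the $p_i$) $\otimes$ (word) are orthonormal.

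The algebra $C$ acts by left multiplication, and $\sigma\in S_m$ acts by $\sigma(f\otimes x)=\sigma(f)\otimes\sigma x$. Define operators $q_i$ on the factor $C$ by
$$q_if=(-1)^{|f|}fp_i .$$
They square to $1$, anticommute with one another, and anticommute with left multiplication by every $p_j$. Let $X^i_{ab}$ be the matrix unit $e_b\mapsto e_a$ acting in position $i$ of a word. It commutes with all $p_j$ and $q_j$. On $W_m$ put
$$E_{ab}=\sum_{i\le m}X^i_{ab},\qquad F_{ab}=\sum_{i\le m}q_iX^i_{ab}.$$
These operators commute with $S_m$ and supercommute with $C$.

The space $V^{\otimes k}$ is a free $C$-module on the tensors of even basis vectors, so it is $W_k$. Under this identification $E_{ab}$ and $F_{ab}$ are the usual generators of $\mathfrak q(n)$, since they supercommute with $C$ and act in the usual way on those tensors. A weight vector is *highest* if it is killed by $E_{ab}$ and $F_{ab}$ for all $a<b$. These operators strictly increase weights.

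### Two formulas for $\pi_m$

For every $h$ we have $(p_i-p_j)\,s_{ij}(p_h)=-p_h(p_i-p_j)$. Thus $\tau_{ij}$ anticommutes with every $p_h$, and
$$(p_i-p_j)\,s_{ij}(f)=(q_i-q_j)f\qquad(f\in C).\tag{1}$$
In particular, $\pi_m^2$ commutes with $C$. It also commutes with $S_{m-1}$, so the factors of $\kappa_t$ commute.

On $W_{m-1}$ put
$$D_{ab}=F_{ab}-q_mE_{ab}=\sum_{i<m}(q_i-q_m)X^i_{ab}.$$
By (1), $\sqrt2\,\tau_{im}(f\otimes x)=(q_i-q_m)f\otimes s_{im}x$. Summing over $i<m$ gives, for $u\in W_{m-1}$,
$$\sqrt2\,\pi_m(u\otimes e_a)=\sum_bD_{ab}u\otimes e_b,
\qquad\text{so}\qquad
\bigl(\pi_m^2(u\otimes e_a)\bigr)_a=\tfrac12\sum_bD_{ba}D_{ab}u.\tag{2}$$

The operators $d_i=q_i-q_m$ satisfy $d_i^2=2$ and $d_id_j+d_jd_i=2$ for $i\ne j$. Hence
$$D_{ab}D_{ba}+D_{ba}D_{ab}
=2\sum_{i\ne j}X^i_{ab}X^j_{ba}+2(E_{aa}+E_{bb})
=2(E_{ba}E_{ab}+E_{aa}).\tag{3}$$
For $a=b$ this says $D_{aa}^2=E_{aa}(E_{aa}+1)$.

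### Highest vectors

**Lemma 3.** *Let $w\in W_m$, $m\ge1$, be a nonzero highest vector of weight $\nu$.*

* (i) *The weight $\nu$ is a strict partition.*
* (ii) *If $b$ is the largest letter with $w_b\ne0$, then $w_b$ is highest.*

*Proof.* (i) Fix $a<n$ and put $b=a+1$. Since $E_{ab}^*=E_{ba}$ and $[E_{ab},E_{ba}]=E_{aa}-E_{bb}$,
$$\|E_{ba}w\|^2=(\nu_a-\nu_b)\|w\|^2 .$$
So $\nu_a\ge\nu_b$. If equality holds, then $E_{ba}w=0$, and therefore $(F_{aa}-F_{bb})w=[F_{ab},E_{ba}]w=0$. But $(F_{aa}-F_{bb})^2=E_{aa}+E_{bb}$, so $\nu_a=\nu_b=0$.

(ii) For $c<d$, the $b$-components of $E_{cd}w=0$ and $F_{cd}w=0$ read
$$E_{cd}w_b+\delta_{bc}w_d=0,\qquad F_{cd}w_b+\delta_{bc}\,q_mw_d=0 .$$
If $c=b$, then $w_d=0$ by the choice of $b$. ∎

## 3. Proof of Theorem 1

For a tableau $t$ with $m$ cells, let $y_t$ be the word $\operatorname{row}(1)\cdots\operatorname{row}(m)$, so that $v_t=1\otimes y_t$.

**Proposition 4.** *Let $t$ be the column-ordered shifted tableau of a strict partition $\lambda$ with $m\le k$ cells and at most $n$ rows.*

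* (A) *If $0\ne w\in\kappa_tW_m$ has weight $\nu\ge\lambda$, then $w[y_t]\ne0$. In particular, $\nu=\lambda$.*
* (B) *$(\kappa_tv_t)[y_t]=\lambda!$.*

*Proof.* We use induction on $m$, the case $m=0$ being trivial. Suppose that $m$ lies in row $l$ and column $r$. It is the bottom entry of the last column, so
$$\lambda_a=r+1-a\qquad(1\le a\le l).\tag{4}$$
Deleting it leaves a tableau $s$ of shape $\mu=\lambda-\varepsilon_l$. Put
$$N=\kappa_sW_{m-1},\qquad K=\tbinom{r+1}2-\pi_m^2 .$$
Since $\kappa_t=K\kappa_s=\kappa_sK$, we have
$$\kappa_tW_m=K(N\otimes U)\subset N\otimes U .$$
Both $N$ and $\kappa_tW_m$ are stable under all $E_{ab}$ and $F_{ab}$. By induction, every weight of $N$ is at most $\mu$, and so has first entry at most $r$.

**(A)** Since the conclusion forces $\nu=\lambda$, it suffices to treat the case where $\nu$ is the greatest weight of $\kappa_tW_m$. Then $w$ is highest.

Suppose that $\nu_1>r$. By the bound on the weights of $N$, every vector of weight $\nu$ in $N\otimes U$ has the form $u\otimes e_1$, with $E_{11}u=ru$ and $D_{1b}u=0$ for $b>1$. Thus $w=w_1\otimes e_1=K(u\otimes e_1)$ for some such $u$. Now (2) and (3) give
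$$w_1=\tbinom{r+1}2u-\tfrac12D_{11}^2u=0,$$
a contradiction.

So $\nu_1\le r$. As $\nu$ is strict, (4) gives $\nu_a\le\lambda_a$ for $a\le l$. As $\nu\ge\lambda$, it follows that
$$\nu_a=r+1-a\qquad(1\le a\le l).$$

Let $b$ be the largest letter with $w_b\neq0$. By Lemma 3, the weight $\nu-\varepsilon_b$ of $w_b$ is strict. Hence $b\ge l$, since otherwise its entries in places $b$ and $b+1$ would both equal $r-b>0$. Therefore
$$\nu-\varepsilon_b\ \ge\ \nu-\varepsilon_l\ \ge\ \mu .$$
Apply (A) for $s$ to $w_b\in N$. Both inequalities must be equalities, so $b=l$, and $w[y_t]=w_l[y_s]\ne0$.

**(B)** The vector $u=\kappa_sv_s\in N$ has weight $\mu$, so it is highest. Thus $D_{lb}u=0$ for $b>l$, while (3) gives $D_{bl}D_{lb}u=2\mu_bu$ for $b<l$. Since $\mu_l=r-l$, formulas (2)–(4) give
$$(\kappa_tv_t)_l=\bigl(K(u\otimes e_l)\bigr)_l
=\left[\binom{r+1}2-\binom{r-l+1}2-\sum_{b<l}(r+1-b)\right]u=\lambda_l\,u .$$
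Hence $(\kappa_tv_t)[y_t]=\lambda_l\cdot\mu!=\lambda!$. ∎

*Proof of Theorem 1.* By (B), $\kappa_tv_t\ne0$. By (A), $\kappa_tW_k$ has no weight greater than $\lambda$, so $\kappa_tM^\lambda\subset R^\lambda$. Since $\kappa_t$ commutes with $C$, we have $C\kappa_tv_t\subset\kappa_tM^\lambda$. Conversely, for $w\in\kappa_tM^\lambda$, the vector
$$w-\frac{w[y_t]}{\lambda!}\,\kappa_tv_t\in\kappa_tM^\lambda$$
has coefficient $0$ at $y_t$. It vanishes by (A). ∎

## 4. Proof of Theorem 2

We drop the subscript $t$. We use two standard facts about a complex Clifford algebra: it is simple as a superalgebra, and its even central elements are scalars.

Put $z=\rho\kappa v$. This is a $G$-invariant vector of $R^\lambda$, and $z[y]=(\lambda!)^2$ by Proposition 4(B). In particular, the map $f\mapsto fz$ is injective on $C$.

**Lemma 5.** *The space of $G$-invariant vectors in $R^\lambda$ is $\mathcal Pz$.*

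*Proof.* First, $C^G=\mathcal P$. Indeed, a monomial containing $p_i$ and $p_j$ from the same row is negated by $s_{ij}$, and the orbit sums of the remaining monomials are products of distinct $P_a$.

So an invariant $w\in R^\lambda$ has $w[y]\in\mathcal P$, and after subtracting an element of $\mathcal Pz$ we may assume that $w[y]=0$. Suppose that $w\ne0$. Choose a word $x$ with $f:=w[x]\ne0$ that agrees with $y$ in as many positions as possible. As $x\neq y$ is a rearrangement of $y$, there is a position $j$ with $a:=y_j<x_j=:b$. Let $x'$ be $x$ with its $j$th letter changed to $a$, and put
$$A=\{i: x'_i=y_i=a\}\ni j .$$

Consider the coefficients of $x'$ in $E_{ab}w=0$ and $F_{ab}w=0$. The contributing words arise from $x'$ by changing one letter $a$, in position $i$ say, to $b$. If $i\notin A$, this word agrees with $y$ in more positions than $x$ does, so its coefficient in $w$ is zero. If $i\in A$, the word is $s_{ij}x$, where $s_{ij}\in G$ and $s_{jj}=1$. Its coefficient is then $s_{ij}(f)$. Thus
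$$\sum_{i\in A}s_{ij}(f)=0,\qquad \sum_{i\in A}q_i\,s_{ij}(f)=0 .$$
Subtract $q_j$ times the first equation from the second. By (1), we get $gf=0$ with $g=\sum_{i\in A}(p_i-p_j)$. Since $g^2=-|A|(|A|-1)$, this forces $A=\{j\}$. The first equation then says that $f=0$, a contradiction. ∎

The $p_i$ and the permutations act unitarily, and the $F_{aa}$ are self-adjoint. All of them preserve the graded subspace $R^\lambda$. (For $F_{aa}$, note that its supercommutators with $E_{bc}$ and $F_{bc}$ are multiples of $F_{bc}$ and $E_{bc}$.) So the orthogonal projection $\Pi:M^\lambda\to R^\lambda$ is even and commutes with $H$ and the $F_{aa}$. We also have
$$F_{aa}v=P_av,\qquad F_{aa}z=P_az,$$
the second because $F_{aa}$ and $P_a$ commute with $\rho\kappa$.

By Lemma 5, $\Pi v=fz$ for an even $f\in\mathcal P$. Applying $F_{aa}$ gives $P_afz=fP_az$. So $f$ is central in $\mathcal P$, and hence a scalar. It is nonzero because $H\Pi v=\Pi M^\lambda=R^\lambda\ne0$. Thus
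$$z=\gamma\,\Pi v\ \text{ for a scalar }\gamma\ne0,\qquad R^\lambda=Hz.\tag{5}$$

**Proof of (a).** We have $R^\lambda=Hz\subset H\kappa v\subset R^\lambda$.

An endomorphism of $R^\lambda$ is determined by its value at $z$, which lies in $\mathcal Pz$ by Lemma 5. The $2^\ell$ ordered products of distinct $F_{aa}$, $a\le\ell$, send $z$ to a basis of $\mathcal Pz$. They therefore form a basis of $\operatorname{End}_H(R^\lambda)$. The $F_{aa}$ anticommute and $F_{aa}^2=\lambda_a$, so this algebra is Clifford. Finally, $R^\lambda$ is semisimple by unitarity and has a simple endomorphism superalgebra, so it is isotypic. ∎

**Proof of (b).** The isomorphism $H\rho\to M^\lambda$, $h\rho\mapsto hv$, sends $\mathbf e$ to $\kappa v$. By (5), it sends $\mathbf e^2$ to
$$\kappa z=\gamma\,\Pi\kappa v=\gamma\,\kappa v .$$
It sends $\mathbf eH\mathbf e$ onto $\kappa\rho R^\lambda=\kappa\mathcal Pz=\mathcal P\kappa v$. Hence $\mathbf e^2=\gamma\mathbf e$ and $\mathbf eH\mathbf e=\mathcal P\mathbf e$. Since $\mathcal P$ commutes with $\mathbf e$ and $(\kappa v)[y]=\lambda!$, the map $f\mapsto f\mathbf e/\gamma$ is an algebra isomorphism $\mathcal P\to\mathbf eH\mathbf e$. ∎

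Sergeev's intermediate Corollaries 3.3.2 and 3.3.3 also follow. Any $\varphi\in\operatorname{End}_H(M^\lambda)$ satisfies $\varphi(\kappa v)=\kappa\Pi\varphi(v)\in\mathcal P\kappa v$, and the endomorphism $v\mapsto\rho\kappa v$ is $\gamma\Pi$.

**Proof of (c).** Let $C'$ be generated by the $p_i-p_j$ with $i,j$ in the same row. It is a Clifford algebra on $k-\ell$ generators, and $H=\mathcal P\,\mathfrak A\,C'$ with supercommuting factors.

The operators $J_a=-P_aF_{aa}/\lambda_a$, $a\le \ell$, are commuting involutions of $R^\lambda$. Each $J_a$ anticommutes with $P_a$ and commutes with $\mathfrak A$, $C'$ and the other $P_b$. Their common fixed space $R'$ contains the vectors $\kappa_{\sigma t}v=\sigma\kappa v$, $\sigma\in G$, whose sum is $z$.

Comparing joint eigenspaces in $R^\lambda=\mathcal P\,\mathfrak AC'z$ gives $R'=\mathfrak AC'z$. For $i,j$ in the same row, $(p_i-p_j)z=\sqrt2\,\tau_{ij}z$. Hence $R'=\mathfrak Az$, and $R'$ is the module in (c).

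The algebra $B=\operatorname{End}_{\mathfrak A}(R')$ contains $C'$. We have $B=C'B'$, where $B'$ is the supercommutant of $C'$ in $B$. To see this, choose anticommuting generators $\xi$ of $C'$ with $\xi^2=1$, and decompose $B$ under the commuting involutions $\psi\mapsto(-1)^{|\psi|}\xi\psi\xi$. Each joint eigenspace is a monomial in these generators times $B'$.

An element $\psi\in B'$ commutes with $s_{ij}=-(p_i-p_j)\tau_{ij}/\sqrt2$ whenever $i,j$ lie in the same row. By Lemma 5, $\psi z\in\mathcal Pz\cap R'=\mathbb Cz$, so $\psi$ is a scalar. Thus $B=C'$, and $R'$ is isotypic as in (a). ∎

## 5. Positive characteristic

**Theorem 6.** *Proposition 4 and Theorem 1 hold over every field of odd characteristic greater than $\lambda_1$.*

This allows characteristics at most $k$, for which $H$ is not semisimple.

*Proof.* The element $\kappa_t$ is defined over $\mathbb Z[\frac12]$, and we may extend the field to contain $\sqrt2$. We have $\lambda!\ne0$. Only the uses of Lemma 3(i) need attention.

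Permuting the letters commutes with $\kappa_t$, so the greatest weight $\nu$ in the proof of (A) is a partition. That proof shows $\nu_1\le r$ before using Lemma 3. It therefore suffices to show that a highest vector $w$ vanishes if its weight has entries $a$ and $a+1$ both equal to $d$, where $0<d\le\lambda_1$.

Let $Y_j$ be the $j$th divided power of $E_{a+1,a}$. It changes $j$ letters $a$ into $a+1$ in all possible ways. The identity of integer matrices
$$[E_{a,a+1},Y_{j+1}]=Y_j(E_{aa}-E_{a+1,a+1}-j)$$
gives $E_{a,a+1}Y_{j+1}w=-jY_jw$. Since $Y_{d+1}w=0$ and $1,\dots,d$ are invertible, descending on $j$ gives $E_{a+1,a}w=Y_1w=0$. The rest of the proof of Lemma 3(i) now gives $2d\,w=0$, so $w=0$. ∎

The bound cannot be lowered for one-row shapes, where $\kappa_tv_t=\lambda_1!\,v_t$.
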